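# The bilinear decomposition of martingale H₁ × BMO products from one summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonami, Jiao, Xie, Yang and Zhou, and independently Bakas, Xu, Zhai and Zhang, proved that the product of an $H_1$ martingale and a BMO martingale splits bilinearly into a process of integrable variation and a martingale in $H_{\log}$. We prove this from the definitions in about a page, for every filtration and with explicit constants. All the martingale estimates come from one summation by parts. The proof uses no Davis decomposition, atoms or stopping-time argument, and it quotes no martingale inequality.

## 1. The theorem

Let $(\mathcal F_n)_{n\ge0}$ be any filtration on a probability space, and write $\mathbb E_n=\mathbb E(\,\cdot\mid\mathcal F_n)$. All processes are adapted and real-valued. (The complex case follows by bilinearity, with larger constants.) For a process $x=(x_n)_{n\ge0}$, put $x_{-1}=0$ and

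$$
d_nx=x_n-x_{n-1},\qquad x_n^*=\max_{k\le n}|x_k|,\qquad S_n(x)=\Big(\sum_{k=0}^n(d_kx)^2\Big)^{1/2}.
$$

Write $x^*=\sup_n x_n^*$ and $S(x)=\sup_nS_n(x)$. Let

$$
\Phi(t)=\frac{t}{\log(e+t)},\qquad \|Y\|_{L^{\log}}=\inf\{\lambda>0:\ \mathbb E\,\Phi(|Y|/\lambda)\le1\}.
$$

The spaces $H_1$, $H_{\log}$ and BMO consist of the martingales for which the respective quantities

$$
\|x\|_{H_1}=\mathbb E S(x),\qquad
\|x\|_{H_{\log}}=\|S(x)\|_{L^{\log}},\qquad
\|x\|_{\rm BMO}=\sup_{n\ge0}\Big\|\mathbb E_n\sum_{k\ge n}(d_kx)^2\Big\|_\infty^{1/2}
$$

are finite. By orthogonality, the last conditional expectation equals $\mathbb E_n(x_\infty-x_{n-1})^2$, so this is the usual $\mathrm{BMO}_2$ norm. The other $\mathrm{BMO}_p$ norms are treated in Section 4.

We also use the displayed formula for $\|x\|_{\rm BMO}$ when $x$ is not a martingale. In every case $|d_nx|\le\|x\|_{\rm BMO}$.

**Theorem.** *For $f\in H_1$ and $g\in\mathrm{BMO}$, define*

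$$
L_n=\sum_{k=0}^n d_kf\,d_kg,\qquad G_n=f_ng_n-L_n .
$$

*Then $G$ is a martingale, and*

$$
\mathbb E\sum_{n\ge0}|d_nL|\le\sqrt2\,\|f\|_{H_1}\|g\|_{\rm BMO},
\qquad
\|G\|_{H_{\log}}\le50\,\|f\|_{H_1}\|g\|_{\rm BMO}.
$$

Both $L$ and $G$ are bilinear in $(f,g)$, and $f\cdot g=L+G$. This is therefore [1, Theorem 1.1], with explicit constants. The filtration need not be regular, $\mathcal F_0$ need not be trivial, and $f_0,g_0$ need not vanish.

## 2. Earlier proofs and what is new

The theorem is due to Bonami, Jiao, Xie, Yang and Zhou [1] and, independently, to Bakas, Xu, Zhai and Zhang [2]. It followed the Euclidean results [3, 4] and the dyadic case [5]. I know of no later simplification for general martingales.

Both proofs write $G=\Pi_1+\Pi_2$, where

$$
d_n\Pi_1=f_{n-1}\,d_ng,\qquad d_n\Pi_2=g_{n-1}\,d_nf .
$$

The proof in [1] then treats the three terms by different means.

- For $L$, it quotes Fefferman's inequality.
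- For $\Pi_1$, it quotes the Davis decomposition $H_1=h_1+h_1^d$, the atomic decomposition of $h_1$, Doob's inequality and the embedding $h_1\subset H_1$. It then estimates atoms and jumps separately.
- For $\Pi_2$, it quotes the John–Nirenberg inequality for $g^*$ and applies an Orlicz–Hölder inequality.

The proof in [2] also relies on both decompositions and on the John–Nirenberg inequality. As noted in [1, Remark 3.5], the bound for $\Pi_1$ can instead be deduced from a theorem of Chao and Long [6]. That moves the work into their stopping-time argument and leaves the inputs for $L$ and $\Pi_2$ in place.

**The contribution here is a simpler, self-contained proof.** It differs from the earlier ones in two ways.

1. The martingale $f$ is never decomposed. The summation by parts that bounds $L$ also bounds $\Pi_1$ in terms of $f^*$, and $f^*$ in terms of $S(f)$. The auxiliary spaces and the atoms disappear.
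2. The second paraproduct needs no separate theory. Applying the estimate for the first paraproduct with $e^{cg}$ in place of $f$ gives the exponential integrability of $g^*$.

The only prerequisites are the Cauchy–Schwarz inequality and the basic properties of integrals and conditional expectations.

**Credit for the ingredients.** The intermediate inequalities are classical, and I claim no novelty for them.

- Inequalities (1) and (3) below are the standard proof of Fefferman's inequality; see Garsia [7].
- Inequality (2) and its proof are the discrete form of the case $p=1$ of Delbaen and Tang [8, Lemma 1.4]; see also [6, 9].
- Lemma 2 is one half of Davis's inequality [10]. Deducing it from Fefferman's inequality is Garsia's idea [11]. We do this using the Azéma supermartingale of the time of the maximum.
- Lemma 3 is the maximal John–Nirenberg inequality. Our absorption argument resembles the a priori estimates for stochastic equations in [8].
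- The bound $S(\Pi_2)\le g^*S(f)$ is from [1, 2], and (4) is a variant of [3, Lemma 2.1].

## 3. The proof

**Lemma 1.** *Let $x,u$ be adapted processes with $\|u\|_{\rm BMO}\le B$, where $0<B<\infty$. Then*

$$
\mathbb E\sum_n x_n^*\,(d_nu)^2\le B^2\,\mathbb Ex^*, \tag{1}
$$

$$
\mathbb E\Big(\sum_n x_n^2\,(d_nu)^2\Big)^{1/2}\le B\,\mathbb Ex^*, \tag{2}
$$

$$
\mathbb E\sum_n|d_nx|\,|d_nu|\le\sqrt2\,B\,\mathbb ES(x). \tag{3}
$$

*Proof.* The increments $x_k^*-x_{k-1}^*$ are nonnegative and $\mathcal F_k$-measurable. Changing the order of summation gives

$$
\mathbb E\sum_n x_n^*(d_nu)^2
=\sum_k\mathbb E\Big[(x_k^*-x_{k-1}^*)\,\mathbb E_k\sum_{n\ge k}(d_nu)^2\Big]\le B^2\,\mathbb Ex^*,
$$

which is (1).

The integrand in (2) is at most $(x^*)^{1/2}\big(\sum_n x_n^*(d_nu)^2\big)^{1/2}$. So (2) follows from Cauchy–Schwarz and (1).

For (3), write $S_n=S_n(x)$. Since $(d_nx)^2=S_n^2-S_{n-1}^2\le2S_n(S_n-S_{n-1})$, Cauchy–Schwarz in $n$ gives

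$$
\sum_n|d_nx|\,|d_nu|\le\big(2S(x)\big)^{1/2}\Big(\sum_nS_n\,(d_nu)^2\Big)^{1/2}.
$$

Take expectations, use Cauchy–Schwarz again, and apply (1) to the increasing process $(S_n)$. ∎

**Lemma 2.** *Every martingale $f$ satisfies $\mathbb Ef^*\le4\,\mathbb ES(f)$.*

*Proof.* Fix $N$. Let $\tau\in\{-1,0,\dots,N\}$ be the least index with $f_\tau=\max(0,f_0,\dots,f_N)$. For $n\ge0$, put $r_n=\mathbb P(\tau\ge n\mid\mathcal F_n)$.

Then $0\le r_n\le1$. Also $\mathbb E_{k-1}d_kr\le0$ for $k\ge1$, because the events $\{\tau\ge k\}$ decrease. Hence, for $k\ge1$,

$$
\mathbb E_{k-1}\big[(1-r_k)^2-(1-r_{k-1})^2\big]
=\mathbb E_{k-1}\big[(d_kr)^2-2(1-r_{k-1})\,d_kr\big]\ge\mathbb E_{k-1}(d_kr)^2 .
$$

Apply $\mathbb E_n$ and sum over $k>n$. The left side telescopes, so $\mathbb E_n\sum_{k>n}(d_kr)^2\le1$. Since also $(d_nr)^2\le1$, we get $\|r\|_{\rm BMO}\le\sqrt2$.

Using $\mathbb E[r_{n-1}d_nf]=0$ and then (3), we find

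$$
\mathbb Ef_\tau=\sum_{n=0}^N\mathbb E[\mathbf 1_{\{\tau\ge n\}}d_nf]
=\sum_{n=0}^N\mathbb E[r_n\,d_nf]
=\sum_{n=0}^N\mathbb E[d_nr\,d_nf]\le2\,\mathbb ES(f).
$$

Adding the same estimate for $-f$ gives $\mathbb Ef_N^*\le4\,\mathbb ES(f)$. Let $N\to\infty$. ∎

**Lemma 3.** *Every martingale $g$ with $\|g\|_{\rm BMO}\le1$ satisfies $\mathbb E\,e^{g^*/21}\le3/2$.*

*Proof.* By monotone convergence, we may replace $g$ by $(g_{\min(n,N)})_n$. This does not increase the norm, and it makes $g^*$ bounded because $|d_ng|\le1$.

For $c=\pm1/21$ and $n\ge0$, put

$$
x_n=e^{c\,g_{n-1}},\qquad h_n=\sum_{k=0}^nx_k\,d_kg .
$$

Then $h$ is a martingale, so Lemma 2 and (2) give $\mathbb Eh^*\le4\,\mathbb ES(h)\le4\,\mathbb Ex^*$. Since $x_0=1$ and $e^s-1\le s+s^2$ for $|s|\le1$,

$$
x_{n+1}=1+\sum_{k=0}^nx_k\big(e^{c\,d_kg}-1\big)\le1+|c|\,h^*+c^2\sum_kx_k^*(d_kg)^2 .
$$

Take the supremum over $n$, then expectations, and use (1):

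$$
\mathbb Ex^*\le1+(4|c|+c^2)\,\mathbb Ex^*\le1+\tfrac15\,\mathbb Ex^* .
$$

As $x^*$ is bounded, it follows that $\mathbb E(x^*-1)\le1/4$. Finally, $e^{g^*/21}-1$ is the larger of the two nonnegative variables $x^*-1$ given by the two signs of $c$. Its expectation is therefore at most $1/2$. ∎

**Proof of the Theorem.** By homogeneity, assume $\|f\|_{H_1}=\|g\|_{\rm BMO}=1$. The estimate for $L$ is (3).

Expanding the product gives

$$
d_nG=f_{n-1}\,d_ng+g_{n-1}\,d_nf .
$$

Each $g_n$ is bounded, so $G$ is a martingale. The triangle inequality in $\ell^2$ gives

$$
S(G)\le Q+g^*S(f),\qquad\text{where } Q=\Big(\sum_nf_{n-1}^2(d_ng)^2\Big)^{1/2}.
$$

By (2) and Lemma 2, $\mathbb EQ\le\mathbb Ef^*\le4$.

For numbers $a,b,s\ge0$,

$$
0\le t\le a+bs\quad\Longrightarrow\quad\Phi(t)\le a+b+(e^s-1). \tag{4}
$$

Indeed, if $s\le\log(e+t)$, dividing by $\log(e+t)\ge1$ gives $\Phi(t)\le a+b$. Otherwise $\Phi(t)\le t<e^s-e$.

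Apply (4) with $t=S(G)/50$, $a=Q/50$, $b=21S(f)/50$ and $s=g^*/21$. By Lemma 3,

$$
\mathbb E\,\Phi\big(S(G)/50\big)\le\frac4{50}+\frac{21}{50}+\frac12=1 .
$$

Thus $\|G\|_{H_{\log}}\le50$. ∎

## 4. Complements

Nothing in this section is used above. It shows that the same lemmas also give the refinements of the theorem in [1, 2] and cover the other BMO norms.

**The separate paraproducts.** We have $S(\Pi_1)=Q$ and $S(\Pi_2)\le g^*S(f)$. The bound on $\mathbb EQ$, and (4) with $a=0$, give the three-term form of the result found in [2]:

$$
\|\Pi_1\|_{H_1}\le4\|f\|_{H_1}\|g\|_{\rm BMO},\qquad
\|\Pi_2\|_{H_{\log}}\le42\|f\|_{H_1}\|g\|_{\rm BMO}.
$$

**The conditional square function** [1, Proposition 3.2]. Suppose only that $g$ is a square-integrable martingale with

$$
\|g\|_{{\rm bmo}_2}:=\sup_n\|\mathbb E_n(g_\infty-g_n)^2\|_\infty^{1/2}<\infty .
$$

Define $u$ by $d_nu=(\mathbb E_n(d_{n+1}g)^2)^{1/2}$. Then $\|u\|_{\rm BMO}=\|g\|_{{\rm bmo}_2}$, so (2) and Lemma 2 give

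$$
\|\Pi_1\|_{h_1}:=\mathbb E\Big(\sum_{n\ge0}f_n^2\,\mathbb E_n(d_{n+1}g)^2\Big)^{1/2}\le4\|f\|_{H_1}\|g\|_{{\rm bmo}_2}.
$$

**The maximal version** [1, Theorem 3.10]. The definition of $G$ gives $G^*\le\sum_n|d_nL|+f^*g^*$. Apply (4) as before, using (3) and Lemmas 2 and 3. Since $(\sqrt2+21\cdot4)/171<1/2$, we obtain

$$
\|G^*\|_{L^{\log}}\le171\,\|f\|_{H_1}\|g\|_{\rm BMO}.
$$

**Other BMO norms.** In [1], BMO may carry any of the equivalent norms

$$
\|g\|_{{\rm BMO}_p}=\sup_n\big\|\mathbb E_n|g_\infty-g_{n-1}|^p\big\|_\infty^{1/p},\qquad1\le p<\infty,
$$

where $g_n=\mathbb E_ng_\infty$. These norms increase with $p$. To obtain the theorem for all of them without quoting their equivalence, it suffices to show $\|g\|_{\rm BMO}\le8\|g\|_{{\rm BMO}_1}$.

Let $\|g\|_{{\rm BMO}_1}\le1$. Then $\mathbb E_k|g_N-g_{k-1}|\le1$ for $k\le N$. In particular the jumps of $g$ are at most $1$, so each $g_N$ is bounded. Splitting the following integral at the points $g_k^*$ gives

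$$
g_N^2=2\int_0^{g_N^*}(|g_N|-t)_+\,dt\le2\sum_{k=0}^N(g_k^*-g_{k-1}^*)\,|g_N-g_{k-1}| .
$$

Take expectations, conditioning the $k$-th term on $\mathcal F_k$, and use Lemma 2:

$$
\mathbb Eg_N^2\le2\,\mathbb Eg_N^*\le8\,\mathbb ES_N(g)\le8\,(\mathbb Eg_N^2)^{1/2}.
$$

Hence $\mathbb ES(g)^2=\sup_N\mathbb Eg_N^2\le64$.

Now fix $n$ and $A\in\mathcal F_n$ with $\mathbb P(A)>0$. Apply this bound to the martingale $(g_{n+j}-g_{n-1})_{j\ge0}$, with filtration $(\mathcal F_{n+j})_{j\ge0}$ and probability $\mathbb P(\,\cdot\mid A)$. Since $A$ is arbitrary, $\mathbb E_n\sum_{k\ge n}(d_kg)^2\le64$, as required.

## References

[1] A. Bonami, Y. Jiao, G. Xie, D. Yang and D. Zhou, *Products and commutators of martingales in $H_1$ and BMO*, arXiv:2301.09392.

[2] O. Bakas, Z. Xu, Y. Zhai and H. Zhang, *Multiplication between elements in martingale Hardy spaces and their duals*, arXiv:2301.08723.

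[3] A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, *On the product of functions in BMO and $H^1$*, Ann. Inst. Fourier (Grenoble) 57 (2007), 1405–1439.

[4] A. Bonami, S. Grellier and L. D. Ky, *Paraproducts and products of functions in $\mathrm{BMO}(\mathbb R^n)$ and $\mathcal H^1(\mathbb R^n)$ through wavelets*, J. Math. Pures Appl. 97 (2012), 230–241.

[5] O. Bakas, S. Pott, S. Rodríguez-López and A. Sola, *Notes on $H^{\log}$: structural properties, dyadic variants, and bilinear $H^1$–BMO mappings*, Ark. Mat. 60 (2022).

[6] J.-A. Chao and R. Long, *Martingale transforms with unbounded multipliers*, Proc. Amer. Math. Soc. 114 (1992), 831–838.

[7] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, W. A. Benjamin, 1973.

[8] F. Delbaen and S. Tang, *Harmonic analysis of stochastic equations and backward stochastic differential equations*, arXiv:0801.3505.

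[9] R. Bañuelos and A. G. Bennett, *Paraproducts and commutators of martingale transforms*, Proc. Amer. Math. Soc. 103 (1988), 1226–1234.

[10] B. Davis, *On the integrability of the martingale square function*, Israel J. Math. 8 (1970), 187–190.

[11] A. M. Garsia, *The Burgess Davis inequalities via Fefferman's inequality*, Ark. Mat. 11 (1973), 229–237.
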